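\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{Sharp Metric $X_p$ Inequalities via a Two-Point Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the $X_p$ inequality for Rademacher
chaos with a constant of the optimal order $p/\log p$. It needs only Taylor's
formula and the inequalities of Bessel, H\"older and Jensen. The sharp metric
$X_p$ inequality for $L^p$ follows, with an explicit constant.
\end{abstract}

\maketitle

\section{Introduction}

The first-order $X_p$ inequality bounds the moments of a Rademacher sum
restricted to a random set of coordinates. It is due to Johnson, Maurey,
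Schechtman and Tzafriri \cite{JMST}, and its best constant has order
$p/\log p$ by work of Johnson, Schechtman and Zinn \cite{JSZ}. Naor and
Schechtman \cite{NS} found a metric version, which obstructs embeddings into
$L^p$.

Naor \cite{Naor} obtained the sharp scaling parameter in the metric version by
extending the first-order inequality to all mean-zero functions on the Hamming
cube. His proof rests on Lust-Piquard's bounds for discrete Riesz transforms
and gives the constant $O(p^4/\log p)$. He asked for the true order in
\cite[Remarks~5 and~7]{Naor}.

The answer, $p/\log p$, was found independently by Areshidze \cite{Are} and by
Zhang and Yang \cite{ZY}. Areshidze exposes the coordinates in random order and
applies Hitczenko's sharp Rosenthal inequality for martingales \cite{Hit},
which supplies the factor $p/\log p$. According to the account in \cite{Are},
our only source for their work, Zhang and Yang combine an inverse-gradient
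decomposition with a square-function bound and a Rosenthal-type estimate.

We give a proof that needs no Rosenthal inequality, square function or maximal
function. The notation is explained in Section~2.

\begin{theorem}[Sharp Rademacher-chaos inequality]\label{thm:chaos}
Let $p\ge2$ and $1\le k\le n$. If $h:\Omega_n\to\mathbb R$ has mean zero, then
$$
\Bigg(\frac1{\binom nk}\sum_{\substack{S\subseteq[n]\\|S|=k}}
\|E_{[n]\setminus S}h\|_p^p\Bigg)^{1/p}
\le \frac{3p}{\log p}
\Bigg(\frac kn\sum_{j=1}^n\|\partial_jh\|_p^p
+\Big(\frac kn\Big)^{p/2}\|h\|_p^p\Bigg)^{1/p}.
$$
For every $p\ge 2$, the factor $3p/\log p$ is best possible up to a universal
constant.
\end{theorem}

The idea is to follow the left-hand side as the cardinality of $S$ increases by
one. A two-point inequality with a free parameter $\theta$ gives a closed
recursion for this sequence of numbers, and the recursion telescopes. The first
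term on the right then carries the factor $1/\theta$, and the second only
$\sqrt{2p}\,e^{\theta p/2}$. Since $\sqrt p$ is much smaller than $p/\log p$,
we can afford to take $\theta$ of order $(\log p)/p$.

Several ingredients come from earlier work. Adding one random coordinate at a
time, the estimates \eqref{eq:increment} for the increments, and the separate
treatment of $k>n/2$ are taken from \cite{Are}. Lemma~\ref{lem:two} is a scalar
variant of an inequality of Pinelis \cite[Lemma~1]{Pin15}, who used it in a
moment recursion for martingales with bounded conditional variances. A
trade-off between two constants like ours appears in
\cite[Theorem~4.1]{Pin94}. Following the square of an $L^p$ norm step by step
is the device behind Rio's martingale inequality \cite{Rio}. Our contribution
is the observation that these elementary steps already give the sharp constant,
so that Hitczenko's theorem can be dispensed with. None of the cited results is
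used in the proofs.

Section~2 fixes notation and proves the two-point inequality, and Section~3
proves Theorem~\ref{thm:chaos}. Section~4 derives the sharp metric $X_p$
inequality, Theorem~\ref{thm:metric}, by a shortened form of Naor's reduction.
The lower bounds are known \cite{JSZ,NS}; we verify them on explicit examples.

\section{Preliminaries}

\subsection{The Hamming cube}

The cube $\Omega_n=\{-1,1\}^n$ carries the uniform probability measure, with
expectation $\E$ and norms $\|\cdot\|_p$. We put $[n]=\{1,\dots,n\}$ and write
$\E_{|S|=r}$ for the average over all $r$-element subsets of $[n]$. For
$\eps\in\Omega_n$, let $\eps_S=\sum_{j\in S}\eps_je_j$, where $(e_j)$ is the
standard basis, and let
$$
\partial_jh(\eps)=h(\eps)-h(\eps-2\eps_je_j).
$$
The operator $E_T$ averages over the coordinates in $T$. We abbreviate
$P_S=E_{[n]\setminus S}$, so that
$$
P_Sh(\eps)=\E_\delta\, h(\eps_S+\delta_{[n]\setminus S}),
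$$
with $\delta$ uniform on $\Omega_n$. This is the conditional expectation given
the coordinates in $S$. In particular $\|P_Sh\|_p\le\|h\|_p$ by Jensen's
inequality, and $\E[w\,P_Sh]=\E[wh]$ whenever $w$ depends only on the
coordinates in $S$.

Logarithms are natural, and $t^0=1$ for all $t\ge0$.

\subsection{A two-point inequality}

\begin{lemma}\label{lem:two}
For $p\ge2$, $0<\theta\le1$ and $u,a\in\mathbb R$,
$$
\frac{|u+a|^p+|u-a|^p}2
\le |u|^p+\frac{p^2}2e^{\theta p}|u|^{p-2}a^2+\theta^{-p}|2a|^p.
$$
\end{lemma}

\begin{proof}
If $|a|>\theta|u|$, then $|u\pm a|\le|2a|/\theta$, and the last term suffices.
If $|a|\le\theta|u|$, then between $u-a$ and $u+a$ the second derivative of
$t\mapsto|t|^p$ is at most
$p(p-1)(1+\theta)^{p-2}|u|^{p-2}\le p^2e^{\theta p}|u|^{p-2}$. By Taylor's
formula at $u$, the first two terms suffice.
\end{proof}

\subsection{Metric $X_p$ spaces}

Let $(X,d)$ be a metric space, $M\in\mathbb N$ and $k\in[n]$. For
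$f:\mathbb Z_{2M}^n\to X$, define $\mathcal L_k(f),\mathcal R_k(f)\ge0$ by
\begin{align*}
\mathcal L_k(f)^p&=\E_{|S|=k}\,\E_{x,\eps}\,
d\big(f(x+M\eps_S),f(x)\big)^p,\\
\mathcal R_k(f)^p&=\frac kn\sum_{j=1}^n\E_x\,d\big(f(x+e_j),f(x)\big)^p
+\Big(\frac kn\Big)^{p/2}\E_{x,\eps}\,d\big(f(x+\eps),f(x)\big)^p,
\end{align*}
where $(x,\eps)$ is uniform on $\mathbb Z_{2M}^n\times\Omega_n$. In the
terminology of \cite{NS}, $X$ is an $X_p$ metric space with constant
$\mathfrak X$ if for all $n$ and $k\in[n]$ one can choose $M$ so that
$\mathcal L_k(f)\le\mathfrak XM\,\mathcal R_k(f)$ for all such $f$.

\section{Proof of Theorem~\ref{thm:chaos}}

Put
$$
N_r=\big(\E_{|S|=r}\|P_Sh\|_p^p\big)^{1/p},\qquad
A=\Big(\frac kn\sum_{j=1}^n\|\partial_jh\|_p^p\Big)^{1/p},\qquad
B=\sqrt{\frac kn}\,\|h\|_p.
$$
Since $h$ has mean zero, $N_0=0$. We show that for every $0<\theta\le1$,
\begin{equation}\label{eq:main}
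N_k^2\le\theta^{-2}A^2+2p\,e^{\theta p}B^2.
\end{equation}
If $k>n/2$, then $N_k^2\le\|h\|_p^2\le2B^2$, so we may assume that $k\le n/2$.

\medskip\noindent\emph{Adding one coordinate.}
Let $|S|=r<k$ and $u=P_Sh$. For $j\notin S$ let $a_j=P_S(\eps_jh)$. The
functions $u$ and $a_j$ depend only on the coordinates in $S$, and
$P_{S\cup\{j\}}h=u+\eps_ja_j$. Moreover,
\begin{equation}\label{eq:increment}
\sum_{j\notin S}a_j^2\le P_S(h^2),\qquad \|2a_j\|_p\le\|\partial_jh\|_p.
\end{equation}
The first estimate is Bessel's inequality for the orthonormal functions
$(\eps_j)_{j\notin S}$, with the coordinates in $S$ held fixed. The second
holds because $2\eps_ja_j=\partial_jP_{S\cup\{j\}}h=P_{S\cup\{j\}}\partial_jh$.
Averaging over $\eps_j$ first and applying Lemma~\ref{lem:two}, we get
\begin{equation}\label{eq:step}
\|P_{S\cup\{j\}}h\|_p^p\le\|u\|_p^p
+\frac{p^2}2e^{\theta p}\,\E\big[|u|^{p-2}a_j^2\big]
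+\theta^{-p}\|\partial_jh\|_p^p.
\end{equation}

Now choose $S$ uniformly among the $r$-element sets, and then $j$ uniformly
outside $S$. Then $S\cup\{j\}$ is a uniform $(r+1)$-element set, and $j$ is
uniform on $[n]$. By \eqref{eq:increment}, the bound $n-r\ge n/2$, and
H\"older's inequality in the pair $(S,\eps)$,
$$
\E_{|S|=r}\frac1{n-r}\sum_{j\notin S}\E\big[|u|^{p-2}a_j^2\big]
\le\frac2n\,\E_{|S|=r}\E\big[|u|^{p-2}h^2\big]
\le\frac2n\,N_r^{p-2}\|h\|_p^2.
$$
The average of \eqref{eq:step} therefore gives
\begin{equation}\label{eq:rec}
N_{r+1}^p\le N_r^p+\frac p2\,b\,N_r^{p-2}+c,
\qquad\text{where}\quad b=\frac{2pe^{\theta p}B^2}k,\quad
c=\frac{(A/\theta)^p}k.
\end{equation}

\medskip\noindent\emph{Solving the recursion.}
For $0\le r\le k$ let $V_r=\big(N_r^p+(k-r)c\big)^{2/p}$, so that
$N_r^2\le V_r$. For $r<k$, \eqref{eq:rec} and the convexity of
$t\mapsto t^{p/2}$ give
$$
V_{r+1}^{p/2}\le V_r^{p/2}+\frac p2\,b\,V_r^{p/2-1}\le(V_r+b)^{p/2}.
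$$
Thus $V_{r+1}\le V_r+b$. Hence $N_k^2=V_k\le V_0+kb=(kc)^{2/p}+kb$, which is
\eqref{eq:main}.

\medskip\noindent\emph{Choosing $\theta$.}
Take $\theta=(\log p)/(2p)$, so that $e^{\theta p}=\sqrt p$. Since
$\log p=4\log p^{1/4}\le\frac4e\,p^{1/4}\le\frac32\,p^{1/4}$,
$$
N_k^2\le4\Big(\frac p{\log p}\Big)^2A^2+2p^{3/2}B^2
\le\Big(\frac p{\log p}\Big)^2\Big(4A^2+\frac92B^2\Big)
\le\Big(\frac{3p}{\log p}\Big)^2(A^p+B^p)^{2/p}.
$$
This is the inequality of the theorem.

\medskip\noindent\emph{Sharpness.}
Let $\ell=\lfloor p/\log p\rfloor$, $k=\ell$ and $n=\ell^3$. Since
$e\le p/\log p\le p^2$,
\begin{equation}\label{eq:ell}
\ell\ge2,\qquad \ell\ge\frac p{2\log p},\qquad \ell^{\ell}\le e^{2p},\qquad
\binom nk\le\ell^{3\ell}.
\end{equation}
For $h=\eps_1+\dots+\eps_\ell$ we have $A\le2$ and $B\le1$, so
$(A^p+B^p)^{1/p}\le3$. On the other hand, $P_{[\ell]}h=h$, and $h=\ell$ with
probability $2^{-\ell}$. The single set $S=[\ell]$ thus gives
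$$
N_k^p\ge\ell^{-3\ell}\,2^{-\ell}\,\ell^p\ge\ell^{-4\ell}\ell^p
\ge(e^{-8}\ell)^p.
$$
So the best constant is at least $e^{-8}p/(6\log p)$. \qed

\section{Deduction of the metric $X_p$ inequality}

We follow the scheme of \cite[Section~2]{Naor}, with steps of half the length.
With this change, Jensen's inequality takes the place of Naor's smoothing
lemma.

\begin{theorem}[Sharp metric $X_p$ inequality]\label{thm:metric}
Let $p\ge2$, $1\le k\le n$, and let $m\ge\sqrt{n/k}$ be an integer. Then every
$f:\mathbb Z_{8m}^n\to L^p$ satisfies
$$
\Big(\E_{|S|=k}\,\E_{x,\eps}\|f(x+4m\eps_S)-f(x)\|_{L^p}^p\Big)^{1/p}
\le\frac{25p}{\log p}\,m\,\mathcal R_k(f).
$$
The order $p/\log p$ is optimal. In fact, the best constant with which $L^p$ is
an $X_p$ metric space has this order.
\end{theorem}

\begin{proof}
The left-hand side is $\mathcal L_k(f)$, with $M=4m$. The $p$th powers of both
sides are linear combinations of the quantities $\|f(y)-f(z)\|_{L^p}^p$. By
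integration, it is therefore enough to treat real-valued $f$.

Let $x\in\mathbb Z_{8m}^n$, $\eps\in\Omega_n$ and the $k$-element set $S$ be
independent and uniform, and let $\|\cdot\|$ be the $L^p$ norm in
$(x,\eps,S)$. This norm is unchanged when $x$ is translated by a vector
depending only on $(\eps,S)$. Put
$$
\Delta=\|f(x+\eps)-f(x)\|,\qquad \Delta_j=\|f(x+e_j)-f(x)\|,
$$
and, for $y\in\mathbb Z_{8m}^n$,
$$
g_S(y)=\E_\delta f(y+\delta_{[n]\setminus S}),\qquad
h_y(\eps)=f(y+\eps)-f(y-\eps).
$$
Since $\eps_S+\delta_{[n]\setminus S}$ is uniform on $\Omega_n$, Jensen's
inequality gives $\|g_S(x+\eps_S)-f(x)\|\le\Delta$. Since $\delta$ and
$-\delta$ have the same law,
$$
g_S(y+\eps_S)-g_S(y-\eps_S)=(P_Sh_y)(\eps).
$$
Pass from $f(x)$ to $f(x+4m\eps_S)$ through the values
$g_S(x+(2i+1)\eps_S)$, $i=0,\dots,2m$. By translation invariance, the first and
last steps have norm at most $\Delta$, and each of the other $2m$ steps has
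norm $\|(P_Sh_x)(\eps)\|$. Hence
\begin{equation}\label{eq:path}
\mathcal L_k(f)\le2\Delta+2m\,\|(P_Sh_x)(\eps)\|.
\end{equation}

The triangle inequality gives $\|h_x(\eps)\|\le2\Delta$. It also gives
$\|\partial_jh_x(\eps)\|\le4\Delta_j$, because $\partial_jh_x(\eps)$ is a sum of
two increments of $f$ along $\pm2e_j$. Each $h_x$ is odd, so it has mean zero.
Applying Theorem~\ref{thm:chaos} to $h_x$ and averaging $p$th powers over $x$,
we obtain
$$
\|(P_Sh_x)(\eps)\|\le\frac{12p}{\log p}\,\mathcal R_k(f).
$$
Also $\Delta\le\sqrt{n/k}\,\mathcal R_k(f)\le m\,\mathcal R_k(f)$. As
$p/\log p\ge2$, the asserted inequality follows from \eqref{eq:path}.

For the lower bound, take $\ell$, $k$ and $n$ as in \eqref{eq:ell}, and let
$M\in\mathbb N$ be arbitrary. Let $\rho(t)$ be the distance from $t$ to $0$ in
the cycle $\mathbb Z_{2M}$, and put
$$
f(x)=\rho(x_1)+\dots+\rho(x_\ell),\qquad x\in\mathbb Z_{2M}^n.
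$$
Since $\rho$ is $1$-Lipschitz,
$\mathcal R_k(f)^p\le\ell^{-2}\ell+\ell^{-p}\ell^p\le2$. With probability at
least $8^{-\ell}$ we have $\rho(x_j)\le M/4$ for all $j\le\ell$. On this event,
the identity $\rho(t\pm M)=M-\rho(t)$ gives
$f(x+M\eps_{[\ell]})-f(x)\ge M\ell/2$. Keeping only $S=[\ell]$, we find
$$
\mathcal L_k(f)^p\ge\ell^{-3\ell}\,8^{-\ell}\Big(\frac{M\ell}2\Big)^p
\ge\ell^{-6\ell}\Big(\frac{M\ell}2\Big)^p
\ge\Big(\frac{e^{-12}M\ell}2\Big)^p.
$$
Thus, whatever $M$ is chosen, an inequality
$\mathcal L_k(f)\le\mathfrak XM\,\mathcal R_k(f)$ forces
$\mathfrak X\ge e^{-12}p/(8\log p)$. Since $\mathbb R$ embeds isometrically
into $L^p$, both optimality statements follow.
\end{proof}

\begin{thebibliography}{10}

\bibitem{Are}
N.~Areshidze, \emph{Sharp metric $X_p$ inequalities via martingales},
arXiv:2608.29367 (2026).

\bibitem{Hit}
P.~Hitczenko, \emph{Best constants in martingale version of Rosenthal's
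inequality}, Ann. Probab. \textbf{18} (1990), 1656--1668.

\bibitem{JMST}
W.~B. Johnson, B.~Maurey, G.~Schechtman and L.~Tzafriri, \emph{Symmetric
structures in Banach spaces}, Mem. Amer. Math. Soc. \textbf{19} (1979),
no.~217.

\bibitem{JSZ}
W.~B. Johnson, G.~Schechtman and J.~Zinn, \emph{Best constants in moment
inequalities for linear combinations of independent and exchangeable random
variables}, Ann. Probab. \textbf{13} (1985), 234--253.

\bibitem{Naor}
A.~Naor, \emph{Discrete Riesz transforms and sharp metric $X_p$ inequalities},
Ann. of Math. (2) \textbf{184} (2016), 991--1016.

\bibitem{NS}
A.~Naor and G.~Schechtman, \emph{Metric $X_p$ inequalities}, Forum Math. Pi
\textbf{4} (2016), e3.

\bibitem{Pin94}
I.~Pinelis, \emph{Optimum bounds for the distributions of martingales in Banach
spaces}, Ann. Probab. \textbf{22} (1994), 1679--1706.

\bibitem{Pin15}
I.~Pinelis, \emph{Rosenthal-type inequalities for martingales in $2$-smooth
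Banach spaces}, arXiv:1212.1912.

\bibitem{Rio}
E.~Rio, \emph{Moment inequalities for sums of dependent random variables under
projective conditions}, J. Theoret. Probab. \textbf{22} (2009), 146--163.

\bibitem{ZY}
Y.~Zhang and Y.~Yang, arXiv preprint (2026), as described in the note added to
\cite{Are}.

\end{thebibliography}

\end{document}
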